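\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{A short proof of the scaling limits for Rudvalis card shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hydrodynamic limits and equilibrium fluctuations obtained by Gon\c calves, Jara, Marinho and Moreira for the generalized Rudvalis shuffle, in both time scales and in the same Sobolev spaces. We place the positions of the deck on a circle and adjust the lengths of two gaps. Doob's inequality then shows that, for every initial colouring, the unnormalized empirical measure stays within distance $O(1)$ of a rigid rotation of its initial value. Dividing by $n$ gives the hydrodynamic limits, and dividing by $\sqrt n$ gives the fluctuations. We also give a short proof of uniqueness for the limiting martingale problem.
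\end{abstract}

\maketitle

\section{Introduction}

The scaling limit of an interacting particle system is usually derived in three steps \cite{KL}. One proves that the density field is tight, one closes its evolution equation by means of replacement lemmas, and one shows that the limiting equation has a single solution.

A card shuffle becomes a particle system when the cards are painted black or red and the black ones are regarded as particles. Here we consider the \textit{Rudvalis shuffle} \cite{Dia}, in which a fair coin sends the top card to one of the two lowest positions, and its relatives, such as the symmetrized shuffle of Diaconis and Saloff-Coste \cite{DSC}. The original shuffle mixes in order $n^3\log n$ steps, by results of Hildebrand \cite{Hil} and Wilson \cite{Wil}, and a recent preprint of Jiang \cite{Jia} establishes its cutoff.

Gon\c calves, Jara, Marinho and Moreira \cite{GJMM} studied the particle system attached to a four-parameter family of such shuffles. They showed that the density and its equilibrium fluctuations follow a transport equation at times of order $n$. At times of order $n^2$, when the asymmetry is weak, both follow a stochastic transport equation. Their proof has the three steps above. It treats the boundary terms with the entropy inequality and the Feynman--Kac formula for the density, and with the Kipnis--Varadhan inequality for the fluctuations. It then uses a convergence theorem for martingales, and it obtains uniqueness from the martingale representation theorem.

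In this work we deduce all four limit theorems of \cite{GJMM} from one elementary estimate, Lemma~\ref{l:rigid}. Every move is a rotation of the deck, up to a disturbance of the cards at positions $n$, $1$ and $2$. Seen from a frame that follows the rotations, only these three cards can move, and a suitable choice of the two gaps between them almost cancels their drifts. The deck therefore turns as a rigid body, with an error smaller even than the fluctuations, and the problem reduces to the scaling limit of one random walk. We need no tightness criterion for the fields, no replacement lemma and no invariant measure. The limits come out in explicit form, so the convergence does not depend on uniqueness for the martingale problem. We prove that uniqueness separately, by computing moments.

The closest earlier argument is Wilson's \cite{Wil}. To bound mixing times from below, he records the net number of rotations and builds eigenfunctions from complex exponentials of the positions of the cards in the rotating frame. Our function \eqref{e:G} is an approximate version of his. Approximate eigenfunctions were used for the Rudvalis shuffle by Jonasson \cite{Jon}, and the rotating frame also appears in \cite{Jia}. Changing distances in order to remove a drift is the classical method of harmonic coordinates; for exclusion processes it underlies the corrected empirical measure of Jara and Landim \cite{JL}. It is also classical that a Brownian translation solves the stochastic transport equation \cite{Kun}, and a related martingale problem is shown to be well posed in \cite{CG}. Our contribution is the choice of gaps \eqref{e:pq} and the observation that the resulting estimate contains all four limit theorems.

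Section~\ref{s:results} describes the model and states the results. Section~\ref{s:hydro} proves the main estimate and the hydrodynamic limits, Section~\ref{s:fluct} treats the fluctuations, and Section~\ref{s:unique} proves uniqueness.

\section{Notation and results}\label{s:results}

\subsection{The generalized Rudvalis shuffle}
Let $a_n,b_n,c_n,d_n\in[0,1]$ converge to $a,b,c,d$. Number the positions in a deck of $n\ge4$ cards from $1$ (top) to $n$ (bottom). Four independent Poisson processes $N^1,\dots,N^4$, with rates $(r_1,r_2,r_3,r_4)=(a_n,b_n,c_n,d_n)$, trigger the following moves.
\begin{enumerate}
\item The top card is removed and reinserted at position $n-1$.
\item The top card goes to the bottom.
\item The bottom card goes to the top.
\item The two top cards are exchanged.
\end{enumerate}
Each card has a colour, $1$ or $0$, and $\eta_t(x)$ is the colour of the card at position $x$ at time $t$. The initial configuration $\eta_0$ is independent of the Poisson processes. We observe the deck at the times $tn^\beta$, for $t$ in a fixed interval $[0,T]$, in one of two regimes:
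\begin{itemize}
\item[(H)] \textit{hyperbolic}: $\beta=1$. We put $\kappa=a+b-c$ and $W_t=-\kappa t$.
\item[(D)] \textit{diffusive}: $\beta=2$, $c>0$ and $a_n+b_n-c_n=\gamma/n$ for some $\gamma\in\R$. We put $W_t=\sqrt{2c}\,B_t-\gamma t$, where $B$ is a standard Brownian motion.
\end{itemize}

\subsection{Sobolev spaces}
Let $\T=\R/\Z$ and $e_k(u)=e^{2\pi iku}$ for $k\in\Z$. For $m>0$, let $\HH_{-m}$ be the Hilbert space of real distributions $X$ on $\T$ such that
\[
\|X\|_{-m}^2=\sum_{k\in\Z}(1+4\pi^2k^2)^{-m}|X(e_k)|^2<\infty .
\]
This is the norm used in \cite{GJMM}, written in the exponential basis. The \textit{rotation} of $X$ by $w\in\R$ is defined by
\[
(\tau_wX)(f)=X\big(f(\cdot+w)\big),\qquad\text{so that}\qquad(\tau_wX)(e_k)=e_k(w)X(e_k).
\]
Thus $\tau_w$ is an isometry of $\HH_{-m}$, and $w\mapsto\tau_wX$ is continuous by dominated convergence. We write $\Rightarrow$ for convergence in law, and $\DD([0,T],\HH_{-m})$ for the Skorokhod space of $\HH_{-m}$-valued paths.

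\subsection{Hydrodynamic limit}
The \textit{empirical measure} is
\[
\pi^{n,\beta}_t=\frac1n\sum_{x=1}^n\eta_{tn^\beta}(x)\,\delta_{x/n}.
\]
The initial laws are \textit{associated with} a measurable profile $\varrho_0:\T\to[0,1]$ if $\pi^{n,\beta}_0(f)\to\int f\varrho_0\,du$ in probability for every continuous $f$. We identify a function with the measure having it as density.

\begin{definition}
A function $\varrho:[0,T]\times\T\to[0,1]$ is a weak solution of $\partial_t\varrho=\kappa\nabla\varrho$ with initial value $\varrho_0$ if
$\varrho_t(f)=\varrho_0(f)-\kappa\int_0^t\varrho_s(\nabla f)\,ds$ for all $f\in C^1(\T)$ and $t\le T$.
\end{definition}

The function $\tau_{-\kappa t}\varrho_0=\varrho_0(\cdot+\kappa t)$ is a weak solution. It is the only one, because $f=e_k$ gives a linear ordinary differential equation for each Fourier coefficient.

\begin{theorem}\label{t:hydroH}
Assume \textup{(H)}, let $m>3/2$, and let the initial laws be associated with $\varrho_0$. Then $\pi^{n,1}\Rightarrow(\varrho_0(\cdot+\kappa t))_{t\le T}$ in $\DD([0,T],\HH_{-m})$.
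\end{theorem}

In the diffusive regime the limit is random.

\begin{definition}\label{d:mp}
Let $\nu,\sigma>0$ and $v\in\R$. A process $X$ with continuous paths in $\HH_{-m}$ solves the \textit{martingale problem} with parameters $(\nu,v,\sigma)$ if, for every real $f\in C^\infty(\T)$,
\[
M_t(f)=X_t(f)-X_0(f)-\int_0^tX_s(\nu\Delta f-v\nabla f)\,ds
\]
is a martingale in the natural filtration of $X$, with quadratic variation $\sigma^2\int_0^tX_s(\nabla f)^2\,ds$.
\end{definition}

\begin{theorem}\label{t:unique}
The law of a solution of the martingale problem is determined by $(\nu,v,\sigma)$ and the law of $X_0$.
\end{theorem}

\begin{theorem}\label{t:hydroD}
Assume \textup{(D)}, let $m>5/2$, and let the initial laws be associated with $\varrho_0$. Then $\pi^{n,2}\Rightarrow(\tau_{W_t}\varrho_0)_{t\le T}$ in $\DD([0,T],\HH_{-m})$. The limit is the solution of the martingale problem with parameters $(c,\gamma,\sqrt{2c})$ started from $\varrho_0$.
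\end{theorem}

\subsection{Equilibrium density fluctuations}
Now fix $\varrho\in[0,1]$ and let the colours $\eta_0(x)$ be independent Bernoulli variables of mean $\varrho$. The \textit{fluctuation field} is
\[
\Y^{n,\beta}_t=\frac1{\sqrt n}\sum_{x=1}^n\big(\eta_{tn^\beta}(x)-\varrho\big)\,\delta_{x/n}.
\]
Let $\Y_0$ be a white noise independent of $B$, normalized so that $\Y_0(f)$ is centred Gaussian with variance $\varrho(1-\varrho)\int f^2\,du$. It belongs to $\HH_{-m}$ for $m>1/2$.

\begin{theorem}\label{t:fluctH}
Assume \textup{(H)} and let $m>3/2$. Then $\Y^{n,1}\Rightarrow\Y$ in $\DD([0,T],\HH_{-m})$, where $\Y_t=\tau_{-\kappa t}\Y_0$. The limit is the continuous, stationary, centred Gaussian process with covariance
\begin{equation}\label{e:cov}
\E[\Y_t(f)\Y_s(g)]=\varrho(1-\varrho)\int_\T f(u)\,g\big(u+\kappa(t-s)\big)\,du .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:fluctD}
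Assume \textup{(D)} and let $m>5/2$. Then $\Y^{n,2}\Rightarrow(\tau_{W_t}\Y_0)_{t\le T}$ in $\DD([0,T],\HH_{-m})$. The limit is the solution of the martingale problem with parameters $(c,\gamma,\sqrt{2c})$ started from $\Y_0$.
\end{theorem}

\begin{remark}
These five statements are Theorems 2.2--2.6 of the arXiv version of \cite{GJMM}, with the limits made explicit and without the assumptions of irreducibility and $\kappa\ne0$. In the covariance printed there, the shift by $\kappa(t-s)$ acts on $f$ instead of $g$. This is a misprint: the limiting equation $\Y_t(f)=\Y_0(f)-\kappa\int_0^t\Y_s(\nabla f)\,ds$ of \cite[Section 4.2]{GJMM} also gives \eqref{e:cov}.
\end{remark}

\section{Hydrodynamic limits}\label{s:hydro}

In this section we allow the colours to take any values in $[-1,1]$, so that the lemmas apply to $\eta-\varrho$ as well as to $\eta$. We assume (H) or (D), fix $m>\beta+1/2$, and take $n$ large. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $T$, $m$ and the sequences of rates.

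\subsection{The deck rotates rigidly}
Place the positions $1,\dots,n$ in this order around a circle. Leave a gap of length $p$ from $n$ to $1$, a gap of length $q$ from $1$ to $2$, and gaps of length $1$ elsewhere, where
\begin{equation}\label{e:pq}
p=q=1\quad\text{under (H)},\qquad\qquad p=\frac{b_n}{c_n},\quad q=\frac{c_n}{c_n+d_n}\quad\text{under (D)}.
\end{equation}
For large $n$ we have $0\le p\le2$ and $0<q\le1$; the value $p=0$ causes no difficulty. The circle has length $\ell=n-2+p+q$, and position $x$ lies at the point $h(x)\in\R/\ell\Z$ given by $h(1)=0$ and $h(x)=x-2+q$ for $2\le x\le n$. Since $|\ell-n|\le2$ and $|h(x)-x|\le2$,
\begin{equation}\label{e:close}
\Big|\frac{h(x)}\ell-\frac xn\Big|\le\frac4\ell .
\end{equation}
Let $S_t=N^3_t-N^1_t-N^2_t$ be the net number of rotations, and put
\[
W^n_t=\frac{S_{tn^\beta}}\ell,\qquad\xi^n_t=\sum_{x=1}^n\eta_{tn^\beta}(x)\,\delta_{x/n}.
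\]
Note that $\xi^n$ is not normalized.

\begin{lemma}\label{l:rigid}
Uniformly in $n$ and in the initial colours,
\[
\E\Big[\sup_{t\le T}\big\|\xi^n_t-\tau_{W^n_t}\xi^n_0\big\|_{-m}^2\Big]\lesssim1 .
\]
\end{lemma}

\begin{proof}
Give the card at position $x$ at time $t$ the coordinate $h(x)-S_t\in\R/\ell\Z$. Let $J(x,j)$ be the change in this coordinate when move $j$ is performed. If $3\le x\le n-1$, the card is displaced by exactly the increment of $S$, so $J(x,j)=0$. For the other three cards, the values of $J(x,j)$ modulo $\ell$ are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & j=1 & j=2 & j=3 & j=4\\ \hline
x=n & 1 & 0 & p-1 & 0\\
x=1 & -p & 1-p & q-1 & q\\
x=2 & 1-q & 1-q & 0 & -q
\end{array}
\]
For example, move $1$ takes the top card back across the gaps $p$ and $1$ while $S$ decreases by one, so $J(1,1)=-p-1+1=-p$. We regard the entries as real numbers; they lie in $[-2,2]$.

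Under (D), the choice \eqref{e:pq} means that $c_np=b_n$ and $d_nq=c_n(1-q)$. Hence the drifts $\sum_jr_jJ(x,j)$ of the three cards are
\begin{equation}\label{e:drift}
\begin{aligned}
x=n:&\qquad a_n+c_n(p-1)&&=\gamma/n,\\
x=1:&\qquad -a_np+b_n(1-p)+c_n(q-1)+d_nq&&=-p\,\gamma/n,\\
x=2:&\qquad (a_n+b_n)(1-q)-d_nq&&=(1-q)\,\gamma/n .
\end{aligned}
\end{equation}
This cancellation is the purpose of \eqref{e:pq}. With equal gaps the drifts would be $a_n$, $d_n-a_n$ and $-d_n$, which produce the boundary terms of \cite{GJMM}.

Fix $k\in\Z$ and let
\begin{equation}\label{e:G}
G_t=\sum_{x=1}^n\eta_t(x)\,e_k\Big(\frac{h(x)-S_t}\ell\Big).
\end{equation}
Cards keep their colours, so performing move $j$ on the deck at time $t$ changes $G$ by
\[
D_j(t)=\sum_{x\in\{n,1,2\}}\eta_t(x)\,e_k\Big(\frac{h(x)-S_t}\ell\Big)\Big[e_k\Big(\frac{J(x,j)}\ell\Big)-1\Big].
\]
Clearly $|D_j|\lesssim|k|/n$. Moreover,
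\begin{equation}\label{e:LG}
\Big|\sum_jr_jD_j\Big|\lesssim\Big(\frac{|k|}n\Big)^\beta .
\end{equation}
Under (H) this follows from the bound on $D_j$. Under (D) it follows from \eqref{e:drift} and the inequality $|e^{i\theta}-1-i\theta|\le\theta^2/2$, which give
\[
\sum_jr_j\Big[e_k\Big(\frac{J(x,j)}\ell\Big)-1\Big]=\frac{2\pi ik}\ell\sum_jr_jJ(x,j)+O\Big(\frac{k^2}{n^2}\Big)=O\Big(\frac{k^2}{n^2}\Big).
\]
Compensating the Poisson processes, we obtain
\[
G_t-G_0=\int_0^t\sum_jr_jD_j(s)\,ds+M_t,\qquad M_t=\sum_j\int_0^tD_j(s-)\,(dN^j_s-r_j\,ds).
\]
Here $M$ is a martingale with $\E|M_t|^2=\E\int_0^t\sum_jr_j|D_j(s)|^2\,ds\lesssim tk^2/n^2$. By \eqref{e:LG} and Doob's inequality,
\begin{equation}\label{e:doob}
\E\Big[\sup_{t\le Tn^\beta}|G_t-G_0|^2\Big]\lesssim|k|^{2\beta}+n^{\beta-2}k^2\lesssim|k|^{2\beta}.
\end{equation}

It remains to return to the original coordinates. By \eqref{e:close}, for every $t$,
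\[
\xi^n_t(e_k)=\sum_{x=1}^n\eta_{tn^\beta}(x)\,e_k\Big(\frac{h(x)}\ell\Big)+O(|k|)=e_k(W^n_t)\,G_{tn^\beta}+O(|k|).
\]
Using this at times $t$ and $0$, we get
\[
\big|\xi^n_t(e_k)-e_k(W^n_t)\,\xi^n_0(e_k)\big|\le|G_{tn^\beta}-G_0|+O(|k|).
\]
By \eqref{e:doob}, the expectation in the lemma is therefore $\lesssim\sum_k|k|^{2\beta}(1+4\pi^2k^2)^{-m}$. This series converges because $m>\beta+1/2$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{l:limit}
Let $\alpha_n\to\infty$ and $X^n=\xi^n/\alpha_n$. Suppose that $X^n_0\Rightarrow X_0$ in $\HH_{-m}$, and take $W$ independent of $X_0$. Then $X^n\Rightarrow X$ in $\DD([0,T],\HH_{-m})$, where $X_t=\tau_{W_t}X_0$. Under \textup{(D)}, if $\E\|X_0\|_{-m}^2<\infty$, then $X$ solves the martingale problem with parameters $(c,\gamma,\sqrt{2c})$.
\end{lemma}

\begin{proof}
The walk $S$ is the difference of two independent Poisson processes with rates $c_n$ and $a_n+b_n$. Recall that, for a Poisson process $P$ of rate one, $(P(\lambda t)-\lambda t)/\sqrt\lambda$ converges in law to a standard Brownian motion as $\lambda\to\infty$. Since $\ell/n\to1$, it follows that $W^n\Rightarrow W$ in both regimes. Since $W^n$ is independent of $X^n_0$, we have $(X^n_0,W^n)\Rightarrow(X_0,W)$.

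By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, there are copies of these pairs that converge almost surely. The convergence of $W^n$ is then uniform, because $W$ is continuous. For these copies,
\[
\sup_{t\le T}\|\tau_{W^n_t}X^n_0-\tau_{W_t}X_0\|_{-m}\le\|X^n_0-X_0\|_{-m}+\sup_{t\le T}\|\tau_{W^n_t-W_t}X_0-X_0\|_{-m}\longrightarrow0 .
\]
Hence $\tau_{W^n}X^n_0\Rightarrow X$. By Lemma~\ref{l:rigid}, the uniform distance between $X^n$ and $\tau_{W^n}X^n_0$ is $O(1/\alpha_n)$ in $L^2$. So $X^n\Rightarrow X$ as well.

Now assume (D) and let $f\in C^\infty(\T)$. The function $w\mapsto(\tau_wX_0)(f)$ is smooth, with derivatives $(\tau_wX_0)(\nabla f)$ and $(\tau_wX_0)(\Delta f)$. It\^o's formula gives
\[
X_t(f)-X_0(f)-\int_0^tX_s(c\Delta f-\gamma\nabla f)\,ds=\sqrt{2c}\int_0^tX_s(\nabla f)\,dB_s .
\]
Since $\|X_s\|_{-m}=\|X_0\|_{-m}$ is square integrable, the right-hand side is a martingale, with quadratic variation $2c\int_0^tX_s(\nabla f)^2\,ds$. The left-hand side is adapted to the natural filtration of $X$, so it is a martingale in that filtration too.
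\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:hydroH} and \ref{t:hydroD}]
For each $k$, the difference $\pi^{n,\beta}_0(e_k)-\varrho_0(e_k)$ tends to $0$ in probability and is bounded by $2$. By dominated convergence, $\E\|\pi^{n,\beta}_0-\varrho_0\|_{-m}^2\to0$. Apply Lemma~\ref{l:limit} with $\alpha_n=n$.
\end{proof}

\section{Equilibrium fluctuations}\label{s:fluct}

\begin{proof}[Proof of Theorems~\ref{t:fluctH} and \ref{t:fluctD}]
By Lindeberg's central limit theorem, any finite family of Fourier coefficients of $\Y^{n,\beta}_0$ converges jointly in law to the corresponding family for $\Y_0$. Also,
\[
\E|\Y^{n,\beta}_0(e_k)|^2=\E|\Y_0(e_k)|^2=\varrho(1-\varrho)\qquad\text{for all }k\text{ and }n.
\]
So $\E\|\Y_0\|_{-m}^2<\infty$, and the contribution of the modes $|k|>K$ to the expected squared norms vanishes as $K\to\infty$, uniformly in $n$. Hence $\Y^{n,\beta}_0\Rightarrow\Y_0$ in $\HH_{-m}$. Apply Lemma~\ref{l:limit} to the colours $\eta-\varrho$, with $\alpha_n=\sqrt n$.

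Under (H) the limit is $\Y_t(f)=\Y_0(f(\cdot-\kappa t))$. It is centred and Gaussian, with covariance $\varrho(1-\varrho)\int f(u-\kappa t)g(u-\kappa s)\,du$. This equals \eqref{e:cov}, and it depends on the times only through $t-s$.
\end{proof}

\begin{remark}
Stationarity was not used. For arbitrary initial laws, suppose that $n^{-1/2}(\xi^n_0-\E\xi^n_0)\Rightarrow X_0$ in $\HH_{-m}$. By Lemma~\ref{l:rigid},
\[
n^{-1/2}\big(\xi^n_t-\tau_{W^n_t}\E\xi^n_0\big)=\tau_{W^n_t}\big[n^{-1/2}(\xi^n_0-\E\xi^n_0)\big]+O(n^{-1/2}),
\]
where the error is uniform in $t\le T$ and measured in $L^2$. The proof of Lemma~\ref{l:limit} then shows that the non-equilibrium fluctuations around the rotated initial mean converge to $\tau_{W_t}X_0$.
\end{remark}

\section{Proof of Theorem~\ref{t:unique}}\label{s:unique}

As in \cite{GJMM}, we pass to Fourier modes. We show that their moduli evolve deterministically and that their moments satisfy closed equations.

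Let $X$ be a solution. Put $Z_k(t)=X_t(e_k)$ and $\theta_k=2\pi k$, and note that $\overline{Z_k}=Z_{-k}$. Extend $M(f)$ linearly to complex $f$, and the bracket bilinearly. Definition~\ref{d:mp} and polarization give
\[
dZ_k=-(\nu\theta_k^2+iv\theta_k)Z_k\,dt+dM(e_k),\qquad d\langle M(e_k),M(e_l)\rangle=-\sigma^2\theta_k\theta_lZ_kZ_l\,dt .
\]
By It\^o's formula, every monomial $P=Z_{k_1}\cdots Z_{k_r}$ satisfies
\begin{equation}\label{e:monomial}
dP=\Lambda_PP\,dt+dU,\qquad d\langle U,U\rangle=-\sigma^2(\theta_{k_1}+\dots+\theta_{k_r})^2P^2\,dt,
\end{equation}
where $U$ is a continuous local martingale and $\Lambda_P$ is the constant
\[
\Lambda_P=-\sum_j(\nu\theta_{k_j}^2+iv\theta_{k_j})-\sigma^2\sum_{j<j'}\theta_{k_j}\theta_{k_{j'}} .
\]
For $P=Z_kZ_{-k}=|Z_k|^2$, the local martingale $U$ is real and has zero quadratic variation, so it is constant. Therefore
\[
|Z_k(t)|^2=e^{(\sigma^2-2\nu)\theta_k^2t}\,|Z_k(0)|^2 .
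\]

Fix $R>0$ and let $A=\{\|X_0\|_{-m}\le R\}$, an event determined at time $0$. On $A$, each $Z_k$ is bounded by a constant on bounded time intervals. By \eqref{e:monomial}, $\mathbf 1_Ae^{-\Lambda_Pt}P(t)$ is then a true martingale for every monomial $P$. Take monomials $P_1,\dots,P_r$ and times $0=t_0\le t_1\le\dots\le t_r$. Conditioning successively on the past at times $t_{r-1},\dots,t_0$ gives
\[
\E\Big[\mathbf 1_A\prod_{j=1}^rP_j(t_j)\Big]=\exp\Big(\sum_{j=1}^r(t_j-t_{j-1})\Lambda_{P_j\cdots P_r}\Big)\,\E\Big[\mathbf 1_A\prod_{j=1}^rP_j(0)\Big].
\]
The right-hand side depends only on the parameters and the law of $X_0$. Since $\overline{Z_k}=Z_{-k}$, this determines all joint moments, on $A$, of the real and imaginary parts of the variables $Z_k(t)$. A finite measure with compact support is determined by its moments, by the Weierstrass theorem. Letting $R\to\infty$, we conclude that the joint law of any finite family of the $Z_k(t)$ is determined. These variables generate the Borel $\sigma$-field of the space of continuous paths in $\HH_{-m}$, so the law of $X$ is determined. \qed

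\end{document}
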